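\documentclass[]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\gra}{\mathfrak a}
\newcommand{\grb}{\mathfrak b}
\newcommand{\grc}{\mathfrak c}
\newcommand{\grm}{\mathfrak m}
\newcommand{\grn}{\mathfrak n}
\newcommand{\grp}{\mathfrak p}
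\newcommand{\grr}{\mathfrak r}
\newcommand{\grs}{\mathfrak s}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Regular models with deep level structure]{Regular models of the moduli spaces of shtukas with deep level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of $G$-shtukas with a level structure of depth $n$ at a place has a regular, Hecke-equivariant model at that place, with normal crossings special fiber, when the characteristic is large in terms of $G$ and $n$. For $G=\GSp_{2g}$ this treats the function field counterparts of the Siegel moduli spaces with $\Gamma(p^n)$- and $\Gamma_0(p^n)$-level structure. More generally, we construct equivariant smooth compactifications of the Frobenius fixed loci of smooth correspondences of bounded degree in large characteristic.
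\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective geometrically connected curve over a finite field of characteristic $p$. Fix a closed point $o\in C$, with residue field $k_o$ and complete local ring $\calO=k_o[[t]]$, where $t$ is a rational function on $C$. Let $G$ be a split connected reductive group over $\Z$ and let $\mu_1,\dots,\mu_s$ be minuscule cocharacters. A $G$-shtuka is a chain of modifications of $G$-bundles
\[ \calE_0\dashleftarrow \calE_1\dashleftarrow\dots\dashleftarrow \calE_s={}^\tau\calE_0 \]
of types $\mu_1,\dots,\mu_s$, where $\tau$ is the pull-back by the Frobenius of the base. Let $\Sht$ be the moduli stack of such chains whose first leg lies in $\Spec\calO$ and whose other legs avoid $o$. A level structure away from $o$ and the legs may be added. It is a Deligne--Mumford stack, smooth over $\calO$ \cite{Va}. When $G=\GSp_{2g}$ and $\mu_1$ is the Siegel cocharacter, it is the counterpart of the Siegel moduli space over $\Z_p$.

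Let $G_n$ be the group scheme $R\mapsto G(R[t]/t^n)$. On the generic fiber of $\Sht$, the full level structures along $n\cdot o$ form a torsor under $G_n(k_o)=G(\calO/t^n)$. Let $L\subset L'$ be connected subgroups of $G_{n,\Q}$, with $L$ normal in $L'$. For large $p$ put $K=L(k_o)$ and $K'=L'(k_o)$, and let $\Sht_K$ be the quotient of the torsor by $K$. The choice $L=1$, $L'=G_n$ corresponds to $\Gamma(p^n)$. The jets of a Borel subgroup and of its unipotent radical correspond to $\Gamma_0(p^n)$ and $\Gamma_1(p^n)$.

\begin{thm}\label{11}
There is a constant $p_0$, depending only on $G,\mu_1,n,L,L'$, such that for $p>p_0$ there is a projective morphism $\calS_K\to\Sht$ with the following properties.
\begin{enumerate}
\item $\calS_K$ is regular and flat over $\calO$, and its generic fiber is $\Sht_K$.
\item Its reduced special fiber is a simple normal crossings divisor.
\item The action of $K'/K$ and the Hecke correspondences away from $o$ extend to $\calS_K$.
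\end{enumerate}
\end{thm}

Regular models at every depth are due to Drinfeld \cite{Dr} when the formal module has dimension one, and to Katz and Mazur \cite{KM} for modular curves. In higher genus most of the work concerns parahoric level. There are semistable models with $\Gamma_0(p)$-level by de Jong \cite{dJ} for $g=2$ and by Genestier \cite{Ge} for $g=3$; see \cite{YZZ} for recent results on regular parahoric models. Yu \cite{Yu} shows that the reduction with $\Gamma_0(p)$-level has $2^g$ irreducible components. His proof uses the full level structure, but only over the ordinary locus. The difficulty at deeper level is to extend such covers across the remaining locus, where they are wildly ramified.

Over function fields, L.~Lafforgue \cite{La1,La2} relates this problem to the equivariant compactification of the Lang isogeny of $G_n$. For $\GL_r$ his construction resolves the singularities when $n=1$ or $r=2$, but not in general (see the erratum to \cite{La1}). We treat the Lang isogeny as a case of a general problem.

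Let $k$ be a perfect field of characteristic $p$, let $q$ be a power of $p$, and write $F:Y\to Y^{(q)}$ for the relative $q$-Frobenius. A \emph{datum of degree $\le c$} over $(k,q)$ consists of
\begin{itemize}
\item smooth connected closed subgroups $H,J$ of $\GL_{c+1}$, and smooth locally closed subschemes $Y,U$ of $\PP^c$, stable under $H$ and $J$ respectively;
\item homomorphisms $\rho_1:J\to H$ and $\rho_2:J\to H^{(q)}$, with $\rho_2$ surjective;
\item equivariant morphisms $\pi_1:U\to Y$ and $\pi_2:U\to Y^{(q)}$, with $\pi_2$ smooth.
\end{itemize}
The four schemes and the graphs of the four morphisms are required to be defined by equations and inequations of degree $\le c$. The groups may be trivial. Put
\[ X=\{u\in U:\ \pi_2(u)=F\pi_1(u)\},\qquad \Gamma=\{g\in J:\ \rho_2(g)=F\rho_1(g)\}. \]
The scheme $X$ is smooth, since $dF=0$, and $\Gamma$ acts on it.

\begin{thm}\label{12}
For every $c$ there is a constant $p_0(c)$ with the following property. For every datum of degree $\le c$ in characteristic $p>p_0(c)$, the scheme $X$ is the complement of a simple normal crossings divisor in a smooth projective $k$-scheme $\wt X$, to which the action of $\Gamma$ and the morphism $X\to\PP^c$ extend.
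\end{thm}

Note that the degree of $X$ itself grows with $q$, so the theorem does not follow by reducing Hironaka's theorem modulo $p$. For example, $X$ may be the preimage under the Lang isogeny of any smooth subvariety of bounded degree, such as a Deligne--Lusztig variety for $G_n$.

We regard $X$ as a leaf of the foliation by the fibers of $\pi_2$. This foliation has bounded degree, and the principalization theorem of Abramovich, Belotto da Silva, Temkin and W{\l}odarczyk \cite{ABTW} applies to it. On a given compactification of $U$, we measure the obstruction to resolving $X$ by a function $\delta$ on valuations. Blowing up removes $\delta$ and creates a new obstruction of size $O(\delta/q)$. The process stops after at most $(\dim Y+1)^2$ steps, because valuations on $Y$ have finite rank. The idea of treating a large Frobenius as an automorphism which expands values infinitely is due to Hrushovski \cite{Hr}; see also \cite{DH}.

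The method does not reach the Siegel moduli spaces over $\Z_p$ themselves (see Remark~\ref{44}), and it gives no explicit value of $p_0$.

\section{Models and frames}

Suppose that Theorem~\ref{12} fails for some $c$. Choose counterexamples over $(k_i,q_i)$, $i\in\N$, whose characteristics tend to infinity, and fix a non-principal ultrafilter on $\N$. The words ``almost all $i$'' refer to this ultrafilter. We shall construct $\wt X_i$ for almost all $i$, which is a contradiction.

The ultraproduct of the $k_i$ has characteristic zero and carries the automorphism $\sigma=(a\mapsto a^{q_i})_i$. As the degrees are bounded, the data have a limit
\[ H,\ J,\ Y,\ U,\qquad \pi_1:U\to Y,\qquad \pi_2:U\to Y^\sigma, \]
defined over a \emph{countable} subfield $\kappa$ with $\sigma(\kappa)=\kappa$. It has the same smoothness, connectedness and surjectivity properties. Conversely, a finite diagram of objects of finite type over $\kappa$ gives one over $k_i$ for almost all $i$, with the same constructible properties. We denote it by a subscript $i$. In particular $\rho_{2,i}$ is smooth, and hence so is $\Gamma_i$.

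The connected components of $U$ can be treated separately. If $\pi_1$ and $\pi_2$ send one of them to components which do not correspond under $\sigma$, it contributes nothing to $X_i$. So we assume that $Y$ and $U$ are connected, of dimensions $b$ and $b+d$. Then $X_i$ has pure dimension $d$. Choose a smooth projective $H$-equivariant compactification $\ol Y$ of $Y$ and a linearized ample line bundle on it, with section ring $S$.

\subsection*{Models}
A \emph{model} is a smooth $\kappa$-variety $Z$ with an action of $J\times T$, where $T=\Gm^r$, together with a smooth morphism $y:Z\to\A^r$ which is $J$-invariant and $T$-equivariant, and an equivariant identification $y^{-1}(T)=U\times T$. Its \emph{boundary} is the divisor $y_1\cdots y_r=0$. We require that
\begin{itemize}
\item[(a)] the maps from $U\times T$ to $\PP^c$, $\ol Y$ and $\ol Y^\sigma$ extend to $Z$;
\item[(b)] the logarithmic vector fields killed by $d\pi_2$ form a subbundle $\calF$ of the logarithmic tangent bundle.
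\end{itemize}
The bundle $\calF$ contains the vector fields of the action of $T$. So the part of $\calF$ which kills $y$ is a subbundle $\calF_0$ of rank $d$ of the relative tangent bundle of $Z/\A^r$.

A subvariety is called \emph{transverse} to a foliation if it is locally cut out by functions $g_1,\dots,g_a$ for which the foliation has sections $\partial_1,\dots,\partial_a$ with $\det(\partial_jg_l)$ invertible. We use the following result \cite[Theorems 1.2.1 and 1.4.2]{ABTW}.

\begin{thm}[Abramovich--Belotto da Silva--Temkin--W{\l}odarczyk]\label{21}
Consider a smooth variety in characteristic zero, with a simple normal crossings divisor and an involutive subbundle of the logarithmic tangent bundle.
\begin{enumerate}
\item A non-zero ideal $\gra$ becomes invertible and monomial after a sequence of weighted blow-ups with centers over $V(\gra)$.
\item If a subvariety is transverse on a dense open subset, then its strict transform is transverse everywhere after a sequence of weighted blow-ups whose centers avoid this subset.
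\end{enumerate}
In both cases the boundary, enlarged by the exceptional divisors, keeps simple normal crossings, and the transform of the foliation remains a subbundle. The sequences are equivariant for any group preserving the data.
\end{thm}

We blow up one connected center at a time, and we use the cobordant presentation \cite{Wl}. In it, a weighted blow-up of $Z$ is written as $[Z'/\Gm]$, where $Z'$ is the spectrum of the extended Rees algebra with its vertex removed. The exceptional divisor has a global equation $y'_{r+1}$ on $Z'$, and the strict transforms of the old divisors have equations $y'_j=y_j/(y'_{r+1})^{a_j}$. Thus Theorem~\ref{21}(1), applied to a $J\times T$-stable ideal whose zeros lie in the boundary, turns a model into a model. The natural map
\begin{equation}\label{eq:bc}
Z'\longrightarrow Z\times_{\A^r}\A^{r+1}
\end{equation}
is an open immersion where $y'_{r+1}\neq0$.

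Two further operations preserve models: blowing up an intersection $y_j=y_l=0$, which is logarithmically \'etale, and adding a variable, $Z'=Z\times\A^1$. For these, \eqref{eq:bc} is an open immersion everywhere.

\begin{lem}\label{22}
There is a model for which $[Z/T]$ is a proper Deligne--Mumford stack with projective coarse space.
\end{lem}
\begin{proof}
Foliate $\PP^c\times\ol Y\times\ol Y^\sigma$ by the fibers of the last projection. The closure of $U$ is transverse along $U$, because $\pi_2$ is smooth. Apply Theorem~\ref{21}(2). The strict transform is smooth, it meets the boundary transversally, and it satisfies (a) and (b). Now apply Theorem~\ref{21}(1) on it to the reduced ideal of the complement of $U$.
\end{proof}

A \emph{realization} of a model $Z$ consists, for almost all $i$, of a stack $\calZ_i$ over $k_i$ with an action of $J_i$, and an equivariant morphism $\calZ_i\to[Z_i/T]$, such that
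\begin{itemize}
\item $\calZ_i$ is a smooth proper tame Deligne--Mumford stack, with abelian stabilizers and projective coarse space;
\item $\calZ_i$ contains $U_i$ as the complement of a simple normal crossings divisor;
\item the morphism is the identity on $U_i$ and is logarithmically \'etale \cite{Ol}.
\end{itemize}
By the last condition, a local lift $\iota$ to $Z_i$ identifies the pull-back of the bundle of $T$-horizontal logarithmic $1$-forms with $\Omega^1_{\calZ_i}(\log)$.

The model of Lemma~\ref{22} is realized by $[Z_i/T]$. A realization may be replaced by a root stack of order prime to $p$ along its boundary. It may also be replaced by a logarithmic blow-up, followed by the canonical resolution of toric singularities \cite{IT}. \emph{These changes may depend on $q_i$.} If $Z'\to Z$ is one of the blow-ups above, we realize $Z'$ by resolving the saturated logarithmic fiber product of $\calZ_i$ and $[Z'_i/T']$ over $[Z_i/T]$. Finally, an effective divisor supported on the boundary of $\calZ_i$ defines a map to $[\A^1/\Gm]$. Since $[\A^1/\Gm]$ is logarithmically \'etale over a point, this makes $\calZ_i$ a realization of $Z\times\A^1$.

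\subsection*{Frames}
A \emph{frame} for $Z$ is a list of elements
\[ x_j=f_j\,y^{\alpha_j}\in S[y],\qquad 0\le j\le m,\quad \alpha_j\in\N^r, \]
where the $f_j$ are sections of the same degree which embed $\ol Y$ in $\PP^m$. We require that, for each $\alpha$, the $f_j$ with $\alpha_j=\alpha$ form a basis of an $H$-module. Put
\[ B=\Proj\kappa[y][x_0,\dots,x_m]\subset\PP^m\times\A^r. \]
The group $H\times T$ acts on $B$, and the part of $B$ over $T$ is $\ol Y\times T$. Let $W\subset Z\times B^\sigma$ be the closure of the graph of $(\pi_2,y):U\times T\to B^\sigma$. We call the frame \emph{flat} if $W\to B^\sigma$ is flat.

\begin{lem}\label{23}
Let $x$ be a frame, and let $e$ be a monomial in $y$ such that $W\to B^\sigma$ is flat where $e\neq0$. Then there are integers $l,M$ and a flat frame $x'$ such that each $x'_a$ is a form of degree $l$ in $x$ with coefficients in $\kappa[y]$, and the $\kappa$-span of the $x'_a$ contains $e^Mx^\lambda$ for all monomials $x^\lambda$ of degree $l$.
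\end{lem}
\begin{proof}
By \cite[Th\'eor\`eme 5.2.2]{RG} there is an ideal $\grc$ on $B$, containing a power $e^M$, such that the strict transform of $W$ is flat over the blow-up of $\grc^\sigma$. As $\rho_2$ is surjective, every translate of $\grc$ by a geometric point of $H\times T$ has this property. So does the sum of the translates. Indeed, its blow-up is covered by open sets on which one translate generates it. Such an open set maps to the blow-up of that translate, and the strict transform over it is the base change of a flat one.

We may therefore assume that $\grc$ is stable under $H\times T$. For large $l$, choose a finite-dimensional $H\times T$-module which generates the degree $l$ part of the homogeneous ideal of $\grc$ over $\kappa[y]$ and contains the $e^Mx^\lambda$. A basis of $T$-eigenvectors is a frame, and its variety is the blow-up of $\grc$.
\end{proof}

Every frame is flat over $T$, since $\pi_2$ is smooth. So flat frames exist. A \emph{stage} is a model together with a realization and a flat frame.

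\subsection*{The defect}
A \emph{place} is a sequence $w=(w_i)$, where $w_i$ is a valuation, trivial on $k_i$, of an algebraic closure of the function field of a component of $X_i$. Let $\Sigma$ be the ultraproduct of the value groups. It is an ordered $\Q$-vector space, on which $q=(q_i)$ and $q-1$ act bijectively. For $\gamma>0$ we have $q\gamma>N\gamma$ for all $N\in\N$.

Fix a stage. As $\calZ_i$ is proper, $w_i$ gives a point of $Z_i$ over its valuation ring, well defined up to $T$. In the limit we get a point of $Z$ over a valuation ring with value group $\Sigma$. So a $T$-stable ideal $\gra$ on $Z$ has a value $w(\gra)\in\Sigma\cup\{\infty\}$, and monomials in $y$ have finite values.

Let $\grm(\gra)$ be the smallest locally monomial ideal containing $\gra$. It is generated by all iterated logarithmic derivatives of sections of $\gra$. Then $w(\grm(\gra))$ is the value of $\gra$ under the monomial valuation, at the center of $w$, which agrees with $w$ on the $y_j$.

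For a homogeneous $f\in S$, let $\gra_f$ be the ideal on $Z$ defined by the pull-back under $\pi_1$ of the $H$-module generated by $f$. It is stable under $J\times T$. Put
\[ v(f)=q\cdot w(\gra_f),\qquad v'(f)=q\cdot w(\grm(\gra_f)). \]
We have $v'\le v$. Both are valuations on the homogeneous elements of $S$, trivial on $\kappa$, with the value $\infty$ allowed. Indeed, each is the composite of the coaction $S\to\kappa[H]\otimes S$ with the Gauss extension of a valuation, and $H$ is geometrically integral.

The valuation $v$ does not depend on the stage. Let $\Lambda\subset\Sigma$ be the group of differences $v(f)-v(f')$, where $f,f'$ have the same degree and finite values. It is the value group of a valuation of the function field of a subvariety of $\ol Y$. By Abhyankar's inequality,
\begin{equation}\label{eq:rank}
\text{the positive elements of $\Lambda$ lie in at most $b$ archimedean classes.}
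\end{equation}

The \emph{defect} of the stage at $w$ is $\delta=P-P'\ge0$, where
\[ P=\min_j\bigl(v(f_j)+w(y^{\alpha_j})\bigr),\qquad P'=\min_j\bigl(v'(f_j)+w(y^{\alpha_j})\bigr). \]
Both minima are finite, as the $f_j$ have no common zero. The same formulas, applied to the specialized ideals, define a function $\delta_i$ of $w_i$, and $\delta$ is the class of $(\delta_i(w_i))_i$.

\section{Proof of Theorem~\ref{12}}

The notation of Section 2 remains in force. We first show that it suffices to remove the defect.

\begin{prop}\label{31}
If some stage has $\delta=0$ at every place, then $\wt X_i$ exists for almost all $i$.
\end{prop}
\begin{proof}
Cover $Z$ by finitely many open sets carrying functions $\xi=(\xi_1,\dots,\xi_d)$ whose differentials form a basis of the dual of $\calF_0$. Over such an open set, we claim that the map
\begin{equation}\label{eq:qf}
W\longrightarrow B^\sigma\times\A^d
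\end{equation}
given by the projection and $\xi$ is quasi-finite. By flatness, the fibers of $W\to B^\sigma$ have dimension $d$. The vector fields in $\calF_0$ dual to $d\xi$ are tangent to $W$, and they act on these fibers. In characteristic zero, the complete local rings of a geometric fiber are therefore power series rings in the $\xi_j-\xi_j(z)$ over a subring. This subring has dimension zero, which proves the claim. The map \eqref{eq:qf} is \'etale over $T$. Let $D$ bound the degrees of its fibers.

For almost all $i$ these properties persist, the characteristic exceeds $D$, and $\delta_i$ vanishes identically. (If the last assertion failed, we could choose a place with $\delta\ne0$.) Fix such an $i$ and drop it from the notation. Let $\ol X$ be the closure of $X$ in $\calZ$.

Consider on $\calZ$ the ideals
\[ \grb=\bigl((\pi_1^*f_j)^q\,y^{\alpha_j}\bigr)_j\ \subset\ \grn=\sum_j\grm(\gra_{f_j})^q\,y^{\alpha_j}. \]
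After a logarithmic blow-up we may assume that $\grn$ is invertible. The $f_j$ with a given exponent span an $H$-module, so $\delta=w(\grb)-w(\grn)$. Every point of $\ol X$ is the center of a valuation of a component of $X$. Hence $\grb=\grn$ near $\ol X$.

Let $R$ be the strict henselization of $\calZ$ at a closed point of $\ol X$, and let $\iota:\Spec R\to Z$ be a lift. Since $\grb$ is invertible, the rational map
\[ h_0=(F\pi_1\iota,\ y\iota):\Spec R\longrightarrow B^{(q)} \]
is a morphism. Pull back \eqref{eq:qf} along $(h_0,\xi\iota)$, and let $W^f$ be the finite part of the resulting quasi-finite separated $R$-scheme. Off the boundary, $W^f$ is an \'etale cover of degree at most $D<p$. By Abhyankar's lemma it splits there after base change to the ring $R'$ obtained by adjoining $D!$-th roots of the boundary coordinates.

Let $X_1$ be a reduced irreducible component of the closure of the preimage of $X$ in $\Spec R'$. On $X$ we have $\pi_2=F\pi_1$, so $(\iota,h_0)$ maps $X_1$ into $W$. This gives a map $X_1\to W^f$ over $R$. Off the boundary, it is the restriction of one of the sections of the split cover. That section extends over $\Spec R'$, because $W^f$ is finite and $R'$ is normal. Projecting to $Z$, we obtain a morphism $h:\Spec R'\to Z$ such that
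\[ \pi_2h=F\pi_1\iota,\qquad yh=y\iota,\qquad \xi h=\xi\iota,\qquad h|_{X_1}=\iota|_{X_1}. \]

Complete $(y,\xi)$ to a system of \'etale coordinates $(y,\xi,\zeta_1,\dots,\zeta_b)$ on $Z$. The equalizer $E$ of $h$ and $\iota$ is cut out by the $b$ functions $g_j=\iota^*\zeta_j-h^*\zeta_j$. Let $\calN\subset\Omega^1_Z(\log)$ be the annihilator of $\calF$. It is a subbundle of rank $b$ consisting of $T$-horizontal forms, so $\iota^*\calN$ is a subbundle of rank $b$ of $\Omega^1_{R'}(\log)$. Off the boundary, $\calN$ is the pull-back of $\Omega^1_{Y^{(q)}}$. As $\pi_2h$ factors through $F$, the map $h^*$ kills $\calN$.

For a section $\eta=\sum u_j\,d\zeta_j+\sum u'_j\,d\xi_j+\sum u''_j\,d\log y_j$ of $\calN$, we thus have
\[ \iota^*\eta=\iota^*\eta-h^*\eta\equiv\sum_j\iota^*(u_j)\,dg_j \pmod{(g_1,\dots,g_b)}. \]
It follows that $dg_1,\dots,dg_b$ are linearly independent in the closed fiber of $\Omega^1_{R'}(\log)$. This means that the $g_j$ and the boundary coordinates are part of a regular system of parameters of $R'$. So $E$ is regular of dimension $d$ and transversal to all boundary strata. As $E$ contains $X_1$, it equals $X_1$.

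We have shown that every branch of the closure of $X$ in the $D!$-th root stack of $\calZ$ is smooth and transversal to the boundary. The normalization of this closure is therefore a smooth proper tame stack, with abelian stabilizers and projective coarse space. It maps to $\PP^c$ and carries an action of $\Gamma$. The complement of $X$ in it is a union of $\Gamma$-stable smooth divisors crossing normally.

By Bergh's theorem \cite{Be}, a sequence of blow-ups with smooth centers and of root constructions makes the coarse space of such a stack smooth, with simple normal crossings boundary. The sequence is functorial for smooth stabilizer-preserving morphisms. It is therefore $\Gamma$-equivariant and leaves $X$ unchanged. The resulting coarse space is $\wt X$.
\end{proof}

Next we construct a new stage from a given one. Objects of the new stage carry the subscript $+$. The old variables are monomials in the new ones, and they keep their values.

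\begin{prop}\label{32}
Fix a stage with frame $x$, a finite set $\Theta$ of homogeneous elements of $S$, and an integer $N\ge1$. There is a new stage and a monomial $e$ in its variables such that, at every place,
\begin{enumerate}
\item $v'_+(f)\ge\min\bigl(v(f),\,v'(f)+N\delta\bigr)$ for all $f\in\Theta$;
\item $w(e)\le\delta/(q-1)$;
\item the new frame $x'$ is related to $x$ and $e$ as in Lemma~\ref{23}.
\end{enumerate}
\end{prop}
\begin{proof}
Add the $f_j$ to $\Theta$, and ignore those $f$ for which $\gra_f=0$. After blowing up intersections of boundary divisors, the pull-back $\grm_f$ of each $\grm(\gra_f)$ is invertible. Write $\gra_f=\grm_f\grr_f$, so that
\[ q\cdot w(\grr_f)=v(f)-v'(f). \]

On the realization, put $\grn_j=\grm_{f_j}^q\,y^{\alpha_j}$. Make $\grn=\sum\grn_j$ invertible by a logarithmic blow-up, and take the $(q-1)$-th root stack along the boundary. Then the divisor of $\grn_j\grn^{-1}$ is $q-1$ times an effective divisor. Use the latter to realize a new variable $z_j$. Its value is
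\[ w(z_j)=\bigl(v'(f_j)+w(y^{\alpha_j})-P'\bigr)/(q-1). \]
The ideal $\grs=\sum_jz_j\grr_{f_j}$ is defined over $\kappa$. It is stable under $J$ and the torus, and its zeros lie in the boundary. The two formulas above give
\[ \delta/q\le w(\grs)\le\delta/(q-1). \]

Apply Theorem~\ref{21}(1) to $\prod_{f\in\Theta}(\grr_f+\grs^N)$, and let $Z_+$ be the resulting model. Each factor becomes invertible and monomial. So $\gra_f$ is contained in the monomial ideal $\grm_f(\grr_f+\grs^N)$ on $Z_+$, and (1) follows.

Let $e$ be the product of the variables of the exceptional divisors of this last step. These divisors lie over $V(\grs)$, so $\grs\subset(e)$ on $Z_+$. This gives (2).

Regard $x$ as a frame for $Z_+$. Where $e\neq0$, the model $Z_+$ is open in a base change of $Z$, by \eqref{eq:bc}. Hence the graph closure for $(Z_+,x)$ is, where $e\neq0$, open in a base change of the flat morphism $W\to B^\sigma$. Lemma~\ref{23} now gives (3).
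\end{proof}

\begin{prop}\label{33}
There is a stage with $\delta=0$ at every place.
\end{prop}
\begin{proof}
\emph{Step 1: an invariant.} Fix a stage and a place. Let $\calA_0$ be the $\kappa$-algebra spanned by the Laurent monomials $y^\beta$ with $w(y^\beta)\ge0$, and put
\[ \calA=\calA_0[x_0,\dots,x_m]\subset S[y^{\pm1}]. \]
This ring is graded by the degree in $x$ and the exponent of $y$. For a homogeneous element $g=fy^\beta$ of degree $l$ in $x$, put
\[ |g|=v(f)+w(y^\beta)-lP\ \ge0. \]
For a convex subgroup $\Delta\subset\Sigma$, the homogeneous elements with $|g|\notin\Delta$ generate a prime ideal $\grp(\Delta)$. Let $\tr(\Delta)$ be the transcendence degree of $\calA/\grp(\Delta)$ over the image of $\calA_0$.

Let $Q=\sum a_\lambda u^\lambda$ be a non-zero form in $\kappa[u_0,\dots,u_m]$, and write $\lambda\alpha=\sum\lambda_j\alpha_j$. Among the $\lambda$ with $a_\lambda\ne0$, choose $\lambda_0$ maximizing $w(y^{\lambda\alpha})$, and put
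\[ Q^\sharp=y^{\lambda_0\alpha}\,Q(f_0,\dots,f_m)=\sum a_\lambda\,y^{(\lambda_0-\lambda)\alpha}x^\lambda\in\calA. \]
One coefficient of this polynomial in $x$ is a non-zero constant. Up to a monomial of $\calA_0$, every homogeneous polynomial in $x$ over $\calA_0$ has this shape. So a subset of the $x_j$ is algebraically dependent modulo $\grp(\Delta)$ if and only if $|Q^\sharp|\notin\Delta$ for some $Q$ in the corresponding variables.

It follows that $\tr(\Delta)$ is unchanged when the $y_j$ are rewritten as monomials in new variables, and that $\tr(\Delta')\le\tr(\Delta)$ for $\Delta'\subset\Delta$. Moreover
\[ 1\le\tr(\Delta)\le b+1, \]
since some $|x_j|$ is zero and any $b+2$ of the $f_j$ satisfy a homogeneous relation.

When $\delta>0$, put $\Delta^-=\{\gamma:-\delta<N\gamma<\delta\text{ for all }N\in\N\}$, and call $\tr(\Delta^-)$ the \emph{type} of the place. Suppose that all places with $\delta>0$ have type $\le a$, where $a\ge1$. We shall show that, after $b+1$ applications of Proposition~\ref{32}, all places with positive defect have type $\le a-1$. As the type is always between $1$ and $b+1$, this proves the proposition.

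\emph{Step 2: the choice of $\Theta$.} Fix $a+1$ of the variables $u_j$. For each place with $\delta>0$ there are a form $Q$ in these variables and an integer $C\ge1$ such that
\begin{equation}\label{eq:rel}
C\,|Q^\sharp|\ge\delta.
\end{equation}
We claim that finitely many pairs $(Q,C)$ suffice for all places. Enumerate the pairs, which is possible as $\kappa$ is countable. If the claim fails, then for each $j$ and almost all $i$ there is a valuation $w_i$ with $\delta_i(w_i)>0$ which violates the first $j$ inequalities. A diagonal choice gives a place with $\delta>0$ violating all of them, which is absurd.

Choose such a finite list for each set of $a+1$ variables. Apply Proposition~\ref{32}, with $\Theta$ consisting of the $f_j$ and the sections $Q(f_0,\dots,f_m)$ for the chosen $Q$, and with $N\ge2$ larger than the degrees of these $Q$.

\emph{Step 3: the effect of one application.} Fix a place, and form $\calA$ from the old frame and the new variables. For a homogeneous $g=fy^\beta$ of degree $l$, put
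\[ |g|'=v'_+(f)+w(y^\beta)-lP\ \le|g|. \]
With $v'$ in place of $v'_+$, this expression is at least $-l\delta$, by the definition of $\delta$. So Proposition~\ref{32}(1) gives
\begin{equation}\label{eq:gain}
|x_j|'\ge\min(|x_j|,\delta),\qquad |Q^\sharp|'\ge\min(|Q^\sharp|,\delta)
\end{equation}
for all $j$ and all chosen $Q$. In particular $|\cdot|'\ge0$ on $\calA$.

The members $x'_j$ of the new frame lie in $\calA$, and the new defect is
\[ \delta_+=\min_j|x'_j|-\min_j|x'_j|'. \]
By Lemma~\ref{23}, both minima lie between $0$ and $Mw(e)$. Let $\Delta$ be the convex subgroup generated by $\delta/q$. By Proposition~\ref{32}(2), it contains $w(e)$, both minima, and $\delta_+$. In particular $\delta=0$ implies $\delta_+=0$.

Assume that $\delta_+>0$. Then $\Delta^-_+\subset\Delta\subset\Delta^-$. After inverting $e$, the ring $\calA_+$ is a Veronese subring of $\calA$, and the two functions $|\cdot|$ agree modulo $\Delta$. Therefore
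\begin{equation}\label{eq:mono}
\tr_+(\Delta^-_+)\le\tr_+(\Delta)=\tr(\Delta)\le\tr(\Delta^-)\le a.
\end{equation}
So the type does not increase. We claim that
\begin{equation}\label{eq:scale}
\text{if the new type is $a$, there is $\gamma\in\Lambda\cap\Delta$ with $\gamma\ge\delta_+$.}
\end{equation}

Let $\grp'\subset\grp(\Delta)$ be the prime ideal generated by the homogeneous elements with $|g|'\notin\Delta$. The two ideals have the same intersection with $\calA_0$. By \eqref{eq:rel} and \eqref{eq:gain}, any $a+1$ of the $x_j$ are algebraically dependent modulo $\grp'$, because $\delta/C\notin\Delta$. On the other hand $\tr(\Delta)=a$ by \eqref{eq:mono}. Hence $\grp'=\grp(\Delta)$.

Let $g$ be a member of $x'$ with $|g|'$ minimal. Then $g\notin\grp'$, so $|g|\in\Delta$. Now $g$ is a linear combination of monomials $y^\beta x^\lambda$, with $\beta\ge0$, all of the same multidegree as $g$. One of them, say $g_0$, satisfies $|g_0|'\le|g|'$. Every $x_j$ occurring in $g_0$ has $|x_j|'\in\Delta$, so $|x_j|'<\delta$, and thus $|x_j|'=|x_j|$ by \eqref{eq:gain}. It follows that $|g_0|=|g_0|'$, and
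\[ \gamma:=|g|-|g_0|\ \ge\ |g|-|g|'\ \ge\ \delta_+. \]
The element $\gamma$ lies in $\Delta$. It lies in $\Lambda$ because $g$ and $g_0$ have the same multidegree. This proves \eqref{eq:scale}.

\emph{Step 4: conclusion.} By \eqref{eq:mono} we can repeat Step 2 with the same $a$. Do so $b+1$ times, and let $\delta^{(0)},\dots,\delta^{(b+1)}$ be the successive defects at a place. Suppose that the last defect is positive and the last type is $a$. Then all the defects are positive and all the types are $a$. By \eqref{eq:scale} there are $\gamma_1,\dots,\gamma_{b+1}\in\Lambda$ and $C\in\N$ with
\[ 0<\delta^{(j)}\le\gamma_j\le C\,\delta^{(j-1)}/q. \]
Then $\gamma_{j+1}\le C\gamma_j/q$, so the $\gamma_j$ lie in $b+1$ different archimedean classes. This contradicts \eqref{eq:rank}.
\end{proof}

Theorem~\ref{12} follows from Propositions~\ref{31} and~\ref{33}.

\section{Level structures}

We return to the setting of Theorem~\ref{11} and put $\mu=\mu_1$. Following \cite{La2,GL}, we restrict shtukas to the divisor $n\cdot o$.

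Let $\theta$ be the coordinate of $\A^1_\Q$. Where $\theta\neq0$, the element $t-\theta$ is invertible modulo $t^n$. Let $\calK\subset G_n\times G_n\times\A^1$ be the closure of the subgroup
\[ \bigl\{\bigl(\mu(t-\theta)\,g\,\mu(t-\theta)^{-1},\ g\bigr):g\in G_n\bigr\} \]
over $\theta\ne0$. It is a flat group scheme over $\A^1_\Q$, hence smooth. Put
\[ V=(G_n\times G_n\times\A^1)/\calK. \]
The map $(g_1,g_2,\theta)\mapsto(g_1\,\mu(t-\theta)\,g_2^{-1},\theta)$ identifies the part of $V$ over $\theta\neq0$ with $G_n\times\Gm$.

The algebraic space $V$ is smooth over $\A^1$, and it has a $G_n\times G_n$-equivariant embedding in a projective space. To see this, choose a finite-dimensional subrepresentation $E$ of the coordinate ring of $G_n\times G_n$ such that the ideal of $\calK$ is generated by its intersection with $E[\theta]$. This intersection is a subbundle whose stabilizer is $\calK$. It defines an equivariant monomorphism from $V$ to the product of $\A^1$ and a Grassmannian, which is quasi-affine by Zariski's main theorem.

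All of this spreads out over $\Z[1/M]$ for some $M$. We take $p>M$, work over $k=k_o$, and put $q=\#k_o$. Let $g\in G_n$ act on $V$ through $(g,Fg)$.

\begin{lem}\label{41}
There is a smooth morphism $\Sht\to[V/G_n]\times_{\A^1}\Spec\calO$, invariant under the Hecke correspondences away from $o$, along which the torsor of full level structures is the pull-back of the Lang map
\[ G_n\times\Gm\longrightarrow G_n\times\Gm\subset V,\qquad(\Psi,\theta)\longmapsto(\Psi\,F(\Psi)^{-1},\theta). \]
\end{lem}
\begin{proof}
We may let the first leg vary in a small neighborhood of a rational point $o'$ of $C\otimes k_o$ above $o$, and then pass to $\calO$. Let $\theta$ be the value of $t$ at this leg. Over a base $\Spec R$, the completion of the curve along $o'$ and the leg has as its ring the $t(t-\theta)$-adic completion $\mathbb D$ of $R[t]$.

Since $\mu$ is minuscule, locally on the base there are trivializations of $\calE_0$ and $\calE_1$ over $\mathbb D$ in which the modification is $\mu(t-\theta)$. Two choices differ by a pair $(\mu(t-\theta)g\mu(t-\theta)^{-1},g)$, where $g\in G(\mathbb D)$ reduces at $t=\theta$ into the parabolic subgroup attached to $\mu$. These pairs form a flat group scheme over the $\theta$-line, so their reductions modulo $t^n$ lie in $\calK$. Hence a pair of trivializations of $\calE_0|_{no'}$ and $\calE_1|_{no'}$ determines a point of $V$. For $\theta\ne0$ this point is the matrix of the modification.

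The shtuka is an isomorphism at the other points above $o$. Going around them identifies $\calE_1|_{no'}$ with $F^*(\calE_0|_{no'})$. This defines the morphism. It depends only on the shtuka near $o$ and the first leg, which gives the Hecke invariance. A full level structure is a trivialization of $\calE_0|_{no'}$ compatible with this identification, which gives the last assertion.

Both stacks are smooth over $k$, so smoothness can be checked on tangent spaces. The Frobenius pull-back of a first-order deformation is trivial. We may therefore keep $\calE_1,\dots,\calE_s$ constant, and deform freely the first leg, the modification $\calE_0$ of $\calE_1$, and the trivialization of $\calE_0|_{no'}$. These deformations realize all tangent vectors of $G_n\times G_n\times\A^1$, which is smooth over $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{11}]
Consider the datum
\[ Y=G_n/L,\quad U=(G_n\times G_n)/L\times\Gm,\quad H=G_n\times L',\quad J=G_n\times G_n\times L'. \]
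Here $L$ and $L'$ act diagonally on the right, and the factors $G_n$ act on the left. The maps $\pi_1,\pi_2$ and $\rho_1,\rho_2$ are induced by the two projections of $G_n\times G_n$. By Lang's theorem for $L$,
\[ X=G_n/K\times\Gm,\qquad\Gamma=G_n\times K'. \]

The formula $(\Psi,\Psi',\theta)\mapsto(\Psi\Psi'^{-1},\theta)$ defines an equivariant morphism $U\to V$. Choose an equivariant projective embedding of $U$ whose closure maps to the closure $\ol V$ of $V$. Everything is defined over $\Q$, so the degree of the datum is bounded in terms of $G,\mu,n,L,L'$. For large $p$, Theorem~\ref{12} gives a $\Gamma$-equivariant morphism $\wt X\to\ol V$.

Let $\wt X_V$ be the preimage of $V$. The dense open subscheme $X$ is finite over $G_n\times\Gm$, so it is the whole of the locus $\theta\neq0$ in $\wt X_V$. Thus the support of $\theta=0$ is a simple normal crossings divisor. Put
\[ \calS_K=\Sht\times_{[V/G_n]}[\wt X_V/G_n]. \]
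This is projective over $\Sht$, because the smooth projective scheme $\wt X$ has a $\Gamma$-linearized ample line bundle. Properties (1), (2) and (3) follow from Lemma~\ref{41} and the action of $K'$ on $\wt X_V$.
\end{proof}

Theorem~\ref{12} also applies at the boundary of the moduli space. Let $\F_q$ now denote the field of definition of $C$. For an effective divisor $N$ on $C$, let $Y$ be the moduli space of $G$-bundles trivialized on $N$, with a given topological type and a given bound on the Harder--Narasimhan polygon. It is a smooth quasi-projective variety when $\deg N$ is large enough \cite{Va}. Let $\Sht_N^Y$ be the moduli space of shtukas with full level $N$ structure, with legs in $C\smallsetminus N$ and with $\calE_0\in Y$.

\begin{cor}\label{42}
Fix $G$, the $\mu_j$, the genus of $C$, the topological type, the Harder--Narasimhan bound, and a large enough degree of $N$. If $p$ is large in terms of these, then $\Sht_N^Y$ has a $G(\calO_N)$-equivariant smooth projective compactification over $\F_q$, with simple normal crossings boundary, to which the map to $C^s$ extends.
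\end{cor}
\begin{proof}
Let $U$ classify the chains $\calE_0\dashleftarrow\dots\dashleftarrow\calE_s$ with legs outside $N$, with compatible trivializations on $N$, and with $\calE_0,\calE_s\in Y$. Let $\pi_1,\pi_2$ be the two ends. Then $U$ is open in a tower of flag bundles over $Y\times C^s$, so $\pi_2$ is smooth. Take $H=J=\Res_{N/\F_q}G$. Then $X=\Sht_N^Y$ and $\Gamma=G(\calO_N)$.

The pairs $(C,N)$ vary in a family of finite type over $\Z$. At each point of the base, $Y$ and $U$ have equivariant projective embeddings, and we choose that of $U$ so that its closure maps to $C^s$. Spreading out and noetherian induction bound the degrees. Now apply Theorem~\ref{12}.
\end{proof}

\begin{rem}\label{43}
The divisor $N$ in Corollary~\ref{42} may have arbitrary multiplicities. We do not assert that the compactification is smooth over $C^s$, nor that the special fiber in Theorem~\ref{11} is reduced.
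\end{rem}

\begin{rem}\label{44}
For the Siegel moduli space over $\Z_p$ with $\Gamma(p^n)$-level structure, the ring $R[t]/t^n$ is replaced by the truncated Witt vectors $W_n(R)$. For $n\ge2$ their addition law has degree growing with $p$, so Theorem~\ref{12} does not apply. That case is not settled here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABTW} D. Abramovich, A. Belotto da Silva, M. Temkin and J. W{\l}odarczyk, Principalization on logarithmically foliated orbifolds. arXiv:2503.00926.

\bibitem{Be} D. Bergh, Functorial destackification of tame stacks with abelian stabilisers. \emph{Compos. Math.} \textbf{153} (2017).

\bibitem{dJ} A. J. de Jong, The moduli spaces of principally polarized abelian varieties with $\Gamma_0(p)$-level structure. \emph{J. Algebraic Geom.} \textbf{2} (1993).

\bibitem{DH} Y. Dor and E. Hrushovski, Specialization of difference equations and high Frobenius powers. Preprint, 2022.

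\bibitem{Dr} V. G. Drinfeld, Elliptic modules. \emph{Mat. Sb.} \textbf{94} (1974).

\bibitem{Ge} A. Genestier, Un mod\`ele semi-stable de la vari\'et\'e de Siegel de genre 3 avec structures de niveau de type $\Gamma_0(p)$. \emph{Compositio Math.} \textbf{123} (2000).

\bibitem{GL} A. Genestier and V. Lafforgue, Chtoucas restreints pour les groupes r\'eductifs et param\'etrisation de Langlands locale. arXiv:1709.00978.

\bibitem{Hr} E. Hrushovski, The elementary theory of the Frobenius automorphisms. arXiv:math/0406514.

\bibitem{IT} L. Illusie and M. Temkin, Expos\'e VIII. Gabber's modification theorem (absolute case). \emph{Ast\'erisque} \textbf{363--364} (2014).

\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}. Ann. of Math. Studies 108, Princeton, 1985.

\bibitem{La1} L. Lafforgue, Pavages des simplexes, sch\'emas de graphes recoll\'es et compactification des $\mathrm{PGL}_r^{n+1}/\mathrm{PGL}_r$. \emph{Invent. Math.} \textbf{136} (1999); erratum, \textbf{145} (2001).

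\bibitem{La2} L. Lafforgue, Chtoucas de Drinfeld et correspondance de Langlands. \emph{Invent. Math.} \textbf{147} (2002).

\bibitem{Ol} M. Olsson, Logarithmic geometry and algebraic stacks. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{36} (2003).

\bibitem{RG} M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e. \emph{Invent. Math.} \textbf{13} (1971).

\bibitem{Va} Y. Varshavsky, Moduli spaces of principal $F$-bundles. \emph{Selecta Math.} \textbf{10} (2004).

\bibitem{Wl} J. W{\l}odarczyk, Functorial resolution by torus actions. arXiv:2203.03090.

\bibitem{YZZ} J. Yang, I. Zachos and Z. Zhao, Regular integral models of Shimura varieties and a conjecture of Pappas. arXiv:2610.09475.

\bibitem{Yu} C.-F. Yu, Irreducibility of the Siegel moduli spaces with parahoric level structure. \emph{Int. Math. Res. Not.} (2004).

\end{thebibliography}
\end{document}
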